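\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition} \newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark} \newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\CC{{\mathbb C}}
\def\ZZ{{\mathbb Z}}
\def\cA{{\mathcal A}}
\def\cS{{\mathcal S}}
\def\gA{{\mathfrak A}}
\def\gq{{\mathfrak q}}
\def\sU{{\mathsf U}}
\def\sH{{\mathsf H}}
\def\sF{{\mathsf F}}
\def\sR{{\mathsf R}}
\def\sG{{\mathsf G}}
\def\e{\varepsilon}
\def\Ric{{\rm Ric}}
\def\Hess{{\rm Hess}}
\def\vol{{\rm vol}}
\def\la{\langle}
\def\ra{\rangle}

\title{{\Huge Calabi--Yau Metrics and \\ the $N=2$ Super-Virasoro Algebra}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider sequences of unitary $N=(2,2)$ superconformal field theories, with
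central charge $3d$ and spectral flow, whose light fields converge to the functions
on a possibly incomplete Riemannian manifold $X$. No Lagrangian is assumed. Under a
boundedness condition on correlation functions we derive the equations for $X$
predicted by Kontsevich and Soibelman. If $X$ has the maximal dimension $2d$, it is
a Ricci-flat Calabi--Yau manifold. If $X$ is isotropic of dimension $d$ and no part
of the Hessians is lost in the limit, its metric solves the real Monge--Amp\`ere
equation, and the mirror automorphism acts as the Legendre transform. For closed $X$
of dimension $2d$, when the bounds extend to all low-lying Ramond states, the Ramond
supercharge converges to a Dirac operator and its Fredholm index is the Euler number
of $X$, up to sign.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

This paper is about the geometry that the supercharges of a superconformal field
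theory impose on its classical limit. We show that, when a sufficiently regular
limit exists, the axioms of a unitary theory force it to solve the Calabi--Yau
equation or its real counterpart.

Our starting point is the work of Carpi, Hillier, Kawahigashi and Longo \cite{CHKL},
who made the Ramond supercharge $G_0$ into the Dirac operator of a net of spectral
triples in the sense of Connes \cite{C}. Their aim was an index theorem for Quantum
Field Theory \cite{L}, and index pairings with sectors were later computed in
\cite{CHL,CHKLX}. Those triples are infinite dimensional, and their Fredholm index is
not attached to any space. Since Witten's work \cite{W} one expects more: at low
energy a manifold should appear, $G_0$ should become its Dirac operator, and the index
should be a characteristic number. See \cite{FG,FGR} for this program in the language
of spectral triples.

Kontsevich and Soibelman \cite[Sect.~2]{KS} gave the question a form that does not
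involve path integrals; see also \cite[Sect.~2]{So}. Take a sequence of unitary
theories in which some scaling dimensions tend to zero. The corresponding light fields
should become the functions on a Riemannian manifold with singularities $X$. For $N=2$
theories of central charge $3d$ they predicted that $X$ is a Calabi--Yau manifold when
its dimension is $2d$. In the degenerations relevant to mirror symmetry, $X$ should
have dimension $d$ and carry a Monge--Amp\`ere metric, and mirror symmetry should
exchange its two affine structures. This is their explanation of the picture of
Strominger, Yau and Zaslow \cite{SYZ}; compare \cite{GW,Hi}.

Several parts of this proposal have been developed. Roggenkamp and Wendland \cite{RW}
defined limits of theories through convergence of correlation functions, and computed
examples. Assuming that four-point functions of light fields have limits, Ooguri and
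Wang \cite{OW} found a sector of free bosons whose number is bounded by the central
charge. Kontsevich proposed that unitarity gives the Bakry--\'Emery inequality
\cite{BE}, that is non-negative Ricci curvature, see \cite{So}. The \emph{equations}
for the metric are another matter. To our knowledge they have been obtained only by
starting from a sigma model or a supergravity Lagrangian, as in \cite{CHSW,St}.

We derive them from the axioms. Our notion of collapse, in Section \ref{S:limit},
asks that the light spectrum and products converge to those of $X$, and that the
normalised first descendants of light fields have bounded correlation functions. A
singular set of zero capacity is allowed. No complex or affine structure, and no
condition on the curvature or the measure, is assumed. There are three results.

In Section \ref{S:CY} we prove that $\dim X\le 2d$, and that in case of equality $X$ is
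K\"ahler and Ricci-flat, with a parallel holomorphic volume form (Theorem \ref{T:CY}).
The superpartners of the light fields become free fermions, and counting them produces
an almost complex structure. Two Ward identities then give the equations found by
Strominger \cite{St} in supergravity. These still allow torsion and a dilaton. Both are
removed by a vanishing argument like that of Ivanov and Papadopoulos \cite{IP}, in which
unitarity takes the place of their condition on the torsion.

Section \ref{S:MA} treats isotropic limits of dimension $d$. Here we also assume that
no part of the Hessians of light fields is lost in the limit. The supercharges then
define a flat torsion-free connection, the metric is the Hessian of a solution of the
real Monge--Amp\`ere equation, and the mirror automorphism of the $N=2$ algebra is the
Legendre transform (Theorem \ref{T:MA}).

In Section \ref{S:index} we return to the Ramond supercharge. If $X$ is closed of
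dimension $2d$, and the bounds hold for all low-lying Ramond states, then the rescaled
supercharge converges to a Dirac type operator on $X$. One of its sectors is the
canonical spectral triple of $X$, and the total Fredholm index is $\pm\chi(X)$
(Theorem \ref{T:index}).

These theorems determine the limit when there is one. We do not prove that every
degenerating sequence has a limit of this kind, nor that every Calabi--Yau manifold
occurs.

\section{Preliminaries on superconformal field theories}
\label{S:prelim}

Scalar products are antilinear in the first variable and brackets are graded. The $N=2$
Neveu--Schwarz algebra with central charge $3d$, $d$ a positive integer, has generators
$L_m,J_m,G^\pm_r$, with $G^\pm_r$ of $J_0$-charge $\pm1$ and
\[
[G^+_r,G^-_s]=2L_{r+s}+(r-s)J_{r+s}+d(r^2-\tfrac14)\delta_{r+s,0},\qquad
[G^\pm_r,G^\pm_s]=0 .
\]
Unitarity includes $(G^+_r)^*=G^-_{-r}$. We use only the usual genus zero axioms for
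the Neveu--Schwarz sector of a full theory, cf.\ \cite{HK,RW}, and the spectral flow of
\cite{LVW}. Bars denote right-moving objects. The notation $a(z)$ does not imply
holomorphy.

\begin{definition}\label{D:theory}
A \emph{theory} (a unitary $N=(2,2)$ theory with spectral flow) consists of the
following data.
\begin{itemize}
\item[$(i)$] A graded Hilbert space with two graded commuting unitary representations of
the above algebra. The Hamiltonian $H=L_0+\bar L_0$ has compact resolvent and kernel
$\CC\Omega$. The operators $J_0$, $\bar J_0$, $2(L_0-\bar L_0)$ have integer spectrum, and
the last one gives the grading.
\item[$(ii)$] A field $a(z)$ for each finite energy vector $a$, linear in $a$, with
$a(0)\Omega=a$ and $\Omega(z)=1$. For distinct points of the open unit disc, the
\emph{product vectors} $a_1(z_1)\cdots a_m(z_m)\Omega$ lie in the Hilbert space, and are
graded symmetric and real analytic in the points. Their vacuum components extend to
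M\"obius covariant \emph{correlation functions} on the sphere.
\item[$(iii)$] An antiunitary conjugation $a\mapsto a^*$, commuting with $H$ and reversing
the charges. The scalar product of two product vectors is the correlation function in
which the fields of the first are conjugated and reflected in the unit circle. For a
quasi-primary $a$ of weights $(\mu,\mu)$ this reads $a(z)^*=|z|^{-4\mu}a^*(1/\bar z)$.
\item[$(iv)$] The Ward identities for $L_0,L_{\pm1},J_0$, in particular
$[L_{-1},a(z)]=\partial_za(z)=(L_{-1}a)(z)$, together with
\[
[G^\pm_{-1/2},a(z)]=(G^\pm_{-1/2}a)(z),\qquad
[G^\pm_{1/2},a(z)]=\big((G^\pm_{1/2}+zG^\pm_{-1/2})a\big)(z),
\]
and their right-moving versions.
\item[$(v)$] Graded commuting unitaries $S,\bar S$, the \emph{spectral flows}. We have
$S^*J_0S=J_0+d$ and $S^*L_0S=L_0+J_0+d/2$. Moreover $S$ graded commutes with the
right-moving algebra, and with $a(z)$ whenever $J_ma=0$ for all $m\ge0$. The same holds
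for $\bar S$ with the two sides exchanged.
\end{itemize}
The \emph{mirror} theory is obtained by replacing $\bar J,\bar G^\pm,\bar S$ with
$-\bar J,\bar G^\mp,\bar S^*$.
\end{definition}

Unitarity gives $|J_0|\le 2L_0$ and the Sugawara bound
\begin{equation}\label{E:sug}
L_0\ge J_0^2/2d .
\end{equation}
Put $K=[G^+_{-1/2},G^-_{1/2}]=2L_0-J_0\ge0$, and let $\Pi$ be the spectral projection of
$K+\bar K$ for $[0,1)$. It commutes with $G^+_{-1/2}$, $\bar G^+_{-1/2}$ and their
adjoints. Since $K-\bar K$ has integer spectrum, and by \eqref{E:sug},
\begin{equation}\label{E:level}
K=\bar K,\qquad 0\le J_0,\bar J_0\le d\qquad\text{on the range of }\Pi .
\end{equation}
The vectors $S\Omega$, $\bar S\Omega$ and $\Theta=S\bar S\Omega$ have $K=\bar K=0$. They
are therefore annihilated by $G^-_{1/2}$ and $\bar G^-_{1/2}$.

We call a vector \emph{light} if it has $H<1/2$. Light vectors are even, have zero
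charges and $L_0=\bar L_0$, and are annihilated by all positive modes.

\begin{lemma}\label{L:ward}
Let $\sG=(G^+_{-1/2}+G^-_{-1/2})/\sqrt2$. Let $\xi,\xi'$ be finite energy vectors
annihilated by $\sG^*$, with $L_0$-eigenvalues $\mu,\mu'$, and let $g_1,g_2$ be light
vectors with $L_0$-eigenvalues $\mu_1,\mu_2$. With $u=g_1(z_1)g_2(z_2)$,
\[
\la\sG\xi,u\,\sG\xi'\ra=(\mu+\mu'-\mu_1-\mu_2)\la\xi,u\xi'\ra
-(z_1-z_2)\la\xi,(\sG g_1)(z_1)(\sG g_2)(z_2)\xi'\ra .
\]
The same holds for the right-moving algebra, with $\bar z_1-\bar z_2$.
\end{lemma}
\begin{proof}
We have $[\sG^*,\sG]=2L_0$ and $\sG^2=L_{-1}$. So the left side equals
$2\mu'\la\xi,u\xi'\ra+\la\xi,[\sG,[\sG^*,u]]\xi'\ra$. The Ward identities give
\[
[\sG,[\sG^*,u]]=(z_1\partial_1+z_2\partial_2)u-(z_1-z_2)(\sG g_1)(z_1)(\sG g_2)(z_2).
\]
Finally $(z_1\partial_1+z_2\partial_2)u=[L_0,u]-(\mu_1+\mu_2)u$.
\end{proof}

\section{Collapsing theories}
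\label{S:limit}

\begin{definition}\label{D:target}
A \emph{target} is a connected Riemannian manifold $X$ of positive dimension, without
boundary but possibly incomplete, with a smooth probability measure $m=e^{-V}\vol$, such
that the following holds. Let $H^1$ be the closure of $C_c^\infty(X)$ in the norm
$(\int|f|^2+|df|^2\,dm)^{1/2}$, and let $L=-\Delta+\nabla V\cdot\nabla$ be the associated
positive selfadjoint operator on $L^2(X)=L^2(X,m)$. Then $1\in H^1$, the resolvent of $L$
is compact, and each eigenfunction is bounded with bounded gradient.
\end{definition}

The condition $1\in H^1$ says that the missing singular set has zero capacity. Closed
manifolds are targets. So are the regular parts of closed orbifolds with singularities in
codimension at least two.

Fix a real orthonormal eigenbasis $\varphi_0=1,\varphi_1,\dots$ of $L$, with eigenvalues
$\lambda_0\le\lambda_1\le\cdots$. Let $\cS$ be its linear span and $\cA$ the algebra it
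generates, which is weakly dense in $L^\infty(X)$. Every $g\in C_c^\infty(X)$ is a limit of
elements of $\cS$ in the graph norm of each power of $L$, hence locally in $C^\infty$. So
$\cS$ realises every finite jet at every point, and contains local coordinates. Truncating
and using the Weierstrass theorem, we see that $g$ is also an $H^1$-limit of a uniformly
bounded sequence in $\cA$.

Now take a sequence of theories with the same $d$, and positive numbers $\e_n\to0$. Let
$\varphi_{0,n}=\Omega,\varphi_{1,n},\dots$ be a self-conjugate orthonormal eigenbasis of the
$n$-th Hamiltonian, with eigenvalues $E_{0,n}\le E_{1,n}\le\cdots$. Replacing $\varphi_j$ by
$\varphi_{j,n}$ turns each $f\in\cS$ into a sequence of vectors, which we also call $f$. The
index $n$ is omitted from now on when no confusion can arise. We define the
\emph{gradients} and the \emph{Hessians} of $f$ by
\[
\chi^\pm_f=\e^{-1/2}G^\pm_{-1/2}f,\qquad \bar\chi^\pm_f=\e^{-1/2}\bar G^\pm_{-1/2}f,\qquad
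\Xi^{\alpha\beta}_f=\e^{-1}\bar G^\beta_{-1/2}G^\alpha_{-1/2}f\quad(\alpha,\beta=\pm).
\]
Let $\gA$ be the family of sequences consisting of all $f\in\cS$, their gradients, and
$S\Omega,\bar S\Omega,\Theta$ with their conjugates.

\begin{definition}\label{D:collapse}
The theories \emph{collapse} to $X$ if the eigenbases can be chosen so that:
\begin{itemize}
\item[(C1)] $E_{j,n}/\e_n\to\lambda_j$ for each $j$, and for $f_1,\dots,f_k\in\cS$
\[
\la\Omega,f_1(z_1)\cdots f_k(z_k)\Omega\ra\to\int_Xf_1\cdots f_k\,dm .
\]
\item[(C2)] Each correlation function of members of $\gA$ and at most two Hessians is
bounded in $n$, locally uniformly in the points.
\end{itemize}
The collapse is \emph{uniform} if (C2) still holds after adding to $\gA$, for every $R>0$,
all bounded sequences in the spectral subspaces $K+\bar K\le R\e_n$, and their conjugates.
In that case $\gA$ denotes the enlarged family.
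\end{definition}

\begin{remark}
Condition (C1) says what it means for $X$ to be the limit. Under (C1), gradients and
Hessians have bounded norms. Thus (C2) is a boundedness condition on correlation functions
of normalised fields, of the kind assumed in \cite{RW,OW}. For toroidal models all these
functions are explicit: the light fields are exponentials, and gradients and Hessians are
exponentials times one or two free fermions. Letting all radii grow gives a uniform collapse
to a torus of dimension $2d$. Letting only a Lagrangian factor grow gives a torus of
dimension $d$. Orbifolds by finite subgroups of ${\rm SU}(d)$ give incomplete targets.
\end{remark}

For the rest of the paper we fix a collapsing sequence and a free ultrafilter, along which
all limits in $n$ are taken. Let $\sU$ be the ultraproduct of the Hilbert spaces, and let
$\sH\subset\sU$ be the closed span of the product vectors of members of $\gA$. A vector of
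$\sU$ has \emph{energy} $E$ if it is an eigenvector of the contractions $t^H$, $0<t\le1$,
with eigenvalues $t^E$. By (C1), $L^2(X)$ embeds isometrically in $\sH$ as a space of vectors
of energy zero, and $f_1(z_1)\cdots f_k(z_k)\Omega$ represents the function $f_1\cdots f_k$.

\begin{lemma}\label{L:sep}
Suppose that the insertions of a correlation function outside some closed round disc are
members of $\gA$ and at most one Hessian, and that the other insertions lie in its interior.
Then the limit of the correlation function is a bounded linear function of the vector of $\sU$
created by the inner insertions. The bound is locally uniform in the outer points.
\end{lemma}
\begin{proof}
After a M\"obius transformation, the correlation function is the scalar product of this vector
with a product vector made of the outer insertions. The squared norm of the latter is bounded
by (C2).
\end{proof}

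Apply this to a single inner insertion $L_{-1}a$ or $\bar L_{-1}a$. We see that correlation
functions of members of $\gA$ are equicontinuous, so limits commute with contour integrals. The
vectors $L_{-1}f$, $\bar L_{-1}f$, $\bar L_{-1}\chi^\pm_f$ and $L_{-1}\bar\chi^\pm_f$ have norm
$O(\e^{1/2})$. Hence in the limit $f(z)$ is independent of $z$, the field $\chi_f^\pm(z)$ is
holomorphic, and $\bar\chi_f^\pm(z)$ is antiholomorphic.

We may therefore insert any $g\in\cA$, as a product of light fields at distinct points, which
we still write $g(z)$. Let $\Psi,\Psi'$ be product vectors. Moving these light fields into a
small disc, Lemma \ref{L:sep} gives $\la\Psi,g\Psi'\ra=\int g\rho\,dm$ for some
$\rho\in L^2(X)$, and $\rho\ge0$ if $\Psi=\Psi'$. So the insertions extend to a normal
representation of $L^\infty(X)$ on $\sH$.

\begin{lemma}\label{L:slow}
Let $\Psi\in\sU$ have energy zero and a representative with
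$\la\Psi_n,\bar K\Psi_n\ra=O(\e_n)$. Then $\Psi\in H^1\subset L^2(X)$. This estimate holds for
product vectors of light fields and left gradients, and for their contour integrals.
\end{lemma}
\begin{proof}
We may replace $\Psi_n$ by its light part, on which $\bar K=H$. The components along
$\varphi_{j,n}$, $j\ge k$, then have total squared norm at most $C\e_n/E_{k,n}\to C/\lambda_k$.
So $\Psi\in L^2(X)$, and $\sum\lambda_j|\la\varphi_j,\Psi\ra|^2\le C$. For the last assertion,
$\la\Psi_n,\bar K\Psi_n\ra=\|\bar G^+_{-1/2}\Psi_n\|^2+\|\bar G^-_{1/2}\Psi_n\|^2$. By the Ward
identities, both vectors on the right are $\e^{1/2}$ times sums of product vectors with at most
one Hessian. These are bounded by (C2).
\end{proof}

For $r\in\ZZ+\frac12$ define operators on product vectors by
$\psi_r(f)=\oint z^{r-1/2}\chi^+_f(z)\frac{dz}{2\pi i}$, where the contour encloses the other
points. Define $\bar\psi_r(f)$ similarly. For real $f$, taking the adjoint of
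$\chi_f^+(z)=\e^{-1/2}[G^+_{-1/2},f(z)]$ gives
\[
\psi_r(f)^*=-\oint z^{-r-1/2}\chi^-_f(z)\frac{dz}{2\pi i}.
\]
The next statement is a version over $X$ of the familiar fact that holomorphic fields of weight
$1/2$ are free, cf.\ \cite{GS}.

\begin{proposition}\label{P:CAR}
There are measurable non-negative Hermitian forms $h_\pm=\la\cdot,\cdot\ra+i\omega_\pm$ on
$T^*_\CC X$, with $\omega_\pm$ real and antisymmetric, such that the modes are bounded on $\sH$
and
\[
[\psi_r(f)^*,\psi_s(k)]=\delta_{rs}\,h_+(df,dk),\qquad
[\bar\psi_r(f)^*,\bar\psi_s(k)]=\delta_{rs}\,h_-(df,dk).
\]
All other anticommutators of the modes and their adjoints vanish. The forms $h_\pm$ have rank at
most $d$ almost everywhere, and
\begin{equation}\label{E:bal}
\int_X\omega_\pm(df,dk)\,dm=0,\qquad f,k\in\cS .
\end{equation}
\end{proposition}
\begin{proof}
Let $f,k$ be real. The $\sH$-valued function $v(z)=\chi^-_f(z)\chi^+_k$ is holomorphic in the
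punctured disc, and $v(tz)=t^{H-1}v(z)$ for $0<t\le1$. So it has at most a simple pole, whose
residue has energy zero. By Lemma \ref{L:slow} the residue is a function $-h(f,k)\in H^1$. For
$\chi^+_f(z)\chi^+_k$, and for a left and a right gradient, a residue would have energy zero and
non-zero charge, so there is no pole. By Lemma \ref{L:sep} the same singular parts appear inside
every correlation function of members of $\gA$, with $h(f,k)$ acting by multiplication. In
particular
\[
\la\chi^+_f,g\chi^+_k\ra=\int g\,h(f,k)\,dm,\qquad
\la\chi^-_f,g\chi^-_k\ra=\int g\,h(k,f)\,dm ,
\]
so the sesquilinear extension of $h$ is pointwise non-negative.

Let $f,k,g$ be eigenfunctions. Lemma \ref{L:ward}, with $\xi=f$, $\xi'=k$, $g_1=g$,
$g_2=\Omega$, gives
\[
\int g\,{\rm Re}\,h(f,k)\,dm=\tfrac12(\lambda_f+\lambda_k-\lambda_g)\int fkg\,dm
=\int g\la df,dk\ra\,dm .
\]
Thus ${\rm Re}\,h(f,k)=\la df,dk\ra$, and $0\le h(f,f)\le2|df|^2$ for complex $f$. So $h$ is given
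by a bounded measurable tensor $h_+$. The anticommutation relations now follow by taking
residues, and they imply boundedness of the modes.

The vector $\psi_{-1/2}(f_0)\cdots\psi_{-1/2}(f_d)\Omega$ has charge $d+1$ and energy
$(d+1)/2<(d+1)^2/2d$. It vanishes by \eqref{E:sug}. Its squared norm is
$\int\det h_+(df_i,df_j)\,dm$, which proves the rank bound. Finally
$\int h(f,k)\,dm=\lim\e^{-1}\la f,Kk\ra=\int\la df,dk\ra\,dm$, which is \eqref{E:bal}. The
right-moving side is identical.
\end{proof}

Let $E_\pm=T_\CC^*X/\ker h_\pm$, with quotient maps $\pi_\pm$, and put
$W=\Lambda E_+\otimes\Lambda E_-$, a bundle of graded commutative algebras. Write
$a^*(df)=\psi_{-1/2}(f)$ and $\bar a^*(df)=\bar\psi_{-1/2}(f)$, and let $a,\bar a$ be the
adjoints. Let $\sF\subset\sH$ be the closed subspace generated from $\Omega$ by $L^\infty(X)$, the
modes and their adjoints. It is the space of $L^2$ sections of a bundle of Fock spaces. On $\sF$
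the spectrum of $K+\bar K$ consists of even integers, and its kernel is $L^2(W)$. This kernel is
the closed span of the \emph{monomials}
\[
g\,a^*(df_1)\cdots a^*(df_p)\,\bar a^*(dk_1)\cdots\bar a^*(dk_q)\Omega,
\qquad g\in\cA,\ f_i,k_j\in\cS .
\]
A monomial is the image under $\Pi$ of the product vector of the fields
$g,\chi^+_{f_i},\bar\chi^+_{k_j}$. It is also an average of such product vectors over arbitrarily
small circles.

\begin{proposition}\label{P:top}
Suppose that $h_+$ and $h_-$ have rank $d$ almost everywhere. Then $S\Omega$ and $\bar S\Omega$ are
sections $\sigma_\pm$ of $\Lambda^dE_\pm$ of pointwise norm one, and
$\Theta=\pm\sigma_+\wedge\sigma_-$. The complex $d$-forms $\Upsilon_\pm$ defined by
\[
\Upsilon_\pm(\nabla f_1,\dots,\nabla f_d)=e^{-V}\la\sigma_\pm,\pi_\pm df_1\wedge\cdots\wedge\pi_\pm df_d\ra
\]
are coclosed in the sense of distributions.
\end{proposition}
\begin{proof}
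Let $\Psi$ be a monomial of degree $(d,0)$. Then $S^*\Psi$ has energy zero. As $S$ commutes with
$\bar K$, Lemma \ref{L:slow} gives $S^*\Psi\in L^2(X)$. As $S$ commutes with light fields, $S^*$ is
an isometric $L^\infty(X)$-module map from $L^2(\Lambda^dE_+)$ to $L^2(X)$. Such a map between
sections of line bundles is fibrewise unitary, so $S\Omega$ is a unit section. The same holds for
$\bar S\Omega$. The formula for $\Theta$ follows because $S$ graded commutes with the right gradients.

Since $(G^+_{-1/2})^2=0$, for each $n$ we have
\[
\chi^+_{f_1}(z_1)\cdots\chi^+_{f_d}(z_d)\Omega
=\e^{-1/2}G^+_{-1/2}\,f_1(z_1)\chi^+_{f_2}(z_2)\cdots\chi^+_{f_d}(z_d)\Omega .
\]
This vector is orthogonal to $S\Omega$. Hence $\int\Upsilon_+(\nabla f_1,\dots,\nabla f_d)\,\vol=0$
for $f_i\in\cS$. By approximation in $H^1$ we may take $f_1\in C_c^\infty(X)$. The forms
$f_1df_2\wedge\cdots\wedge df_d$ then span all test forms of degree $d-1$.
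\end{proof}

\section{Calabi--Yau metrics from the $N=2$ algebra}
\label{S:CY}

We first express unitarity as a curvature condition. That it should give the Bakry--\'Emery
inequality is Kontsevich's idea, see \cite{So}. We shall need the following exact identity behind
it. Recall Bochner's formula for a real smooth function $f$:
\[
\Gamma_2(f):=\la df,dLf\ra-\tfrac12L|df|^2=|\Hess f|^2+(\Ric+\Hess V)(\nabla f,\nabla f).
\]

\begin{proposition}\label{P:bochner}
For real $f,g\in\cS$ and $0<|z|<1$,
\begin{equation}\label{E:bochner}
\lim\tfrac12\big(\|g(z)\Xi^{++}_f\|^2+\|g(z)\Xi^{+-}_f\|^2\big)
=\int_X\Big(g^2\la df,dLf\ra+(|dg|^2-gLg)\,|df|^2\Big)dm .
\end{equation}
Consequently $\Ric+\Hess V\ge0$ on $X$.
\end{proposition}
\begin{proof}
The two Hessians have different right charges, so the left side is
$\lim\e^{-1}\|g(z)\bar\sG\chi^+_f\|^2$. Expand $f$ and $g$ in eigenfunctions. Apply the right-moving
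Lemma \ref{L:ward} to $\xi=\chi^+_{f_1}$ and $\xi'=\chi^+_{f_2}$, at the points $z_1=1/\bar z$ and
$z_2=z$. By Proposition \ref{P:CAR},
\[
\e^{-1}\la\xi,(\bar\sG g_1)(z_1)(\bar\sG g_2)(z_2)\xi'\ra\to
-\frac1{\bar z_1-\bar z_2}\int\la dg_1,dg_2\ra\,h_+(df_1,df_2)\,dm .
\]
So the corresponding term of the left side of \eqref{E:bochner} is
\[
\int\Big(\tfrac12(\lambda_{f_1}+\lambda_{f_2}-\lambda_{g_1}-\lambda_{g_2})g_1g_2
+\la dg_1,dg_2\ra\Big)h_+(df_1,df_2)\,dm .
\]
Summing these terms gives \eqref{E:bochner}.

The right side of \eqref{E:bochner} is continuous in $g$ for the graph norm of $L$. For
$g\in C_c^\infty(X)$ it equals $\int g^2\Gamma_2(f)\,dm$. Hence $\Gamma_2(f)\ge0$ for all real
$f\in\cS$. Now choose $f$ with prescribed gradient and zero Hessian at a given point.
\end{proof}

We also use a formula of Gauduchon \cite{Ga}. Consider a Hermitian manifold of complex dimension $d$
with fundamental form $\omega$. Its Lee form $\theta$ is defined by
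$d\omega^{d-1}=\theta\wedge\omega^{d-1}$. The Riemannian scalar curvature is
\begin{equation}\label{E:gaud}
{\rm scal}=s^{\rm Ch}+\delta\theta-\tfrac12|d\omega|^2 .
\end{equation}
Here $\delta$ is the codifferential, and wedge products of distinct orthonormal covectors have norm
one. The Chern scalar curvature is $s^{\rm Ch}=\Delta u-\la\theta,du\ra$, where
$u=\log|\Upsilon|^2$ for any local holomorphic volume form $\Upsilon$. For $d\ge2$, the Lefschetz
decomposition of $d\omega$ gives $|d\omega|^2\ge|\theta|^2/(d-1)$.

\begin{theorem}\label{T:CY}
Let a sequence of theories of central charge $3d$ collapse to $X$. Then $\dim X\le2d$. If
$\dim X=2d$, then $X$ is a Ricci-flat K\"ahler manifold with a parallel holomorphic volume form, and
$m$ is the normalised Riemannian measure. More precisely, each of $\omega_\pm$ is the K\"ahler form of
a parallel complex structure $I_\pm$, up to sign, and $\Upsilon_\pm$ is a parallel holomorphic volume
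form for $I_\pm$.
\end{theorem}
\begin{proof}
We omit the subscripts $\pm$. The form $\omega$ defines a skew endomorphism of $TX$ with eigenvalues
$\pm i\nu_j$, and $0\le\nu_j\le1$ because $h\ge0$. The dimension of $\ker h$ is the number of pairs
with $\nu_j=1$. Thus $\frac12\dim X\le{\rm rank}\,h\le d$.

Let $\dim X=2d$. Then all $\nu_j$ are equal to $1$ and $h$ has rank $d$. So there is a measurable
orthogonal almost complex structure $I$ whose $(1,0)$-forms are $\ker h$. The form $\Upsilon$ of
Proposition \ref{P:top} has type $(d,0)$, and $|\Upsilon|$ is a constant multiple of $e^{-V}$.

We claim that $I$ is smooth and integrable. We saw that $h(df,dk)\in H^1$ for $f,k\in\cS$, so the
components of $\omega$ are locally in $H^1\cap L^\infty$. The same is true of its Pfaffian, which takes
the values $\pm1$ and is therefore locally constant. Thus $I$ defines an orientation of $X$. For this
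orientation, $*\Upsilon$ is a constant multiple of $\Upsilon$. Being coclosed, $\Upsilon$ is also closed,
and so it is smooth by elliptic regularity. Since $\Upsilon$ determines $I$, the latter is smooth. An
almost complex structure with a closed nowhere vanishing $(d,0)$-form is integrable, and that form is
holomorphic.

Equation \eqref{E:bal} extends to $f\in C_c^\infty(X)$, and says that $e^{-V}\omega$ is coclosed.
Equivalently $d(e^{-V}\omega^{d-1})=0$, that is $\theta=dV$. As $\log|\Upsilon|^2=-2V+{\rm const}$, we
get $s^{\rm Ch}=2LV$. Now \eqref{E:gaud} and the trace of the inequality in Proposition \ref{P:bochner}
give
\begin{equation}\label{E:key}
0\le{\rm scal}+\Delta V=2LV-\tfrac12|d\omega|^2 .
\end{equation}

It remains to show that $V$ is constant. If $d=1$, then $dV=\theta=0$. If $d\ge2$, put
$b=1/(4d-4)$ and $u=e^{bV}$. By \eqref{E:key}, $LV\ge b|dV|^2$, so $Lu=bu(LV-b|dV|^2)\ge0$. For real
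$\eta\in C_c^\infty(X)$, integrating $\eta^2u^{-1}Lu$ by parts and using the Schwarz inequality gives
\[
\int\eta^2|d\log u|^2\,dm\le4\int|d\eta|^2\,dm .
\]
Letting $\eta\to1$ in $H^1$, we find that $V$ is constant.

Then \eqref{E:key} gives $d\omega=0$ and ${\rm scal}=0$. Since $\Ric\ge0$, we conclude that $\Ric=0$. On a
K\"ahler manifold, a holomorphic volume form of constant norm is parallel.
\end{proof}

\section{Monge--Amp\`ere metrics and mirror symmetry}
\label{S:MA}

\begin{definition}
The collapse is \emph{isotropic} if $\omega_+=\omega_-=0$. It is \emph{tight} if the classes in $\sU$ of
all the Hessians belong to $\sF$.
\end{definition}

Tightness says that no part of the norm of a Hessian escapes, for instance into the singular set. The
toroidal examples are tight. We shall see in Proposition \ref{P:R} that, when $h_\pm$ have rank $d$,
tightness follows from uniformity of the collapse and of its mirror.

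\begin{lemma}\label{L:wedge}
$(a)$ If a Hessian $\Xi$ has its class in $\sF$, then $g(z)\Xi$ represents $g\Xi$ for all $g\in\cA$. If
$\Xi^{++}_f\in\sF$, with $f$ real, then $|\Xi^{++}_f|^2\le2\Gamma_2(f)$ almost everywhere. In a tight collapse,
\begin{equation}\label{E:pointwise}
|\Xi^{++}_f|^2+|\Xi^{+-}_f|^2=2\Gamma_2(f).
\end{equation}
$(b)$ Let $b_0,\dots,b_k$ be members of $\gA$ or Hessians whose classes lie in $L^2(W)$. Suppose that all but at
most two of them are members of $\gA$ and are bounded as sections. Then
\[
\lim\la b_0,b_1(z_1)\cdots b_k(z_k)\Omega\ra=\int_X\la b_0,b_1\wedge\cdots\wedge b_k\ra\,dm .
\]
\end{lemma}
\begin{proof}
We begin with $(b)$, regarding $b_0$ as an insertion at infinity. Approximate each $b_i$ in $L^2(W)$ by a sum of
monomials, realised on small circles around its point. By Lemma \ref{L:sep} we may substitute these
approximations one at a time, starting with the two exceptional ones. For monomials the formula holds. Indeed
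the modes $\psi_r,\bar\psi_r$ anticommute, those with $r>0$ annihilate $\Omega$, and those with $r<-\frac12$ raise
$K+\bar K$. Now remove the approximations in the reverse order. At each step the product of the other factors is
in $L^2$, so the integral converges.

A Hessian in $\sF$ is, by its energy and charges, an $L^2$-limit of bilinears in the lowest modes. The same
substitution, in the correlation functions that give the squared distance from $g(z)\Xi$ to these bilinears
multiplied by $g$, proves the first claim of $(a)$. The other claims follow from \eqref{E:bochner}, on
approximating $g\in C_c^\infty(X)$ by elements of $\cS$ in the graph norm of $L$.
\end{proof}

For the rest of this section the collapse is isotropic and tight, and $\dim X=d$. Then $E_\pm=T^*_\CC X$ has rank
$d$, and the forms $\Upsilon_\pm$ are coclosed forms of top degree and of norm $e^{-V}$. Hence $V$ is constant, $X$
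is orientable, and $\sigma_\pm$ are constant multiples of the volume form. Let $\nabla^0$ be the Levi-Civita
connection. Indices refer to a local real orthonormal coframe $e_i$. We put
\[
Q=\e^{-1/2}G^+_{-1/2},\qquad \bar Q=\e^{-1/2}\bar G^+_{-1/2}.
\]

For $t=g\,df$, with $g\in\cA$ and $f\in\cS$, consider the sequences $t_+=\Pi g(z)\chi^+_f$ and
$t_-=\Pi g(z)\bar\chi^+_f$. They represent $t$ as a section of $E_+$ and of $E_-$. The Ward identities,
Proposition \ref{P:CAR} and Lemma \ref{L:wedge} give, in $\sU$,
\[
Qt_+=dt,\qquad Q^*t_+=\delta t,\qquad \bar Qt_+=\bar a^*(dg)a^*(df)\Omega+g\,\Xi^{++}_f .
\]
For the middle formula, note that $Q^*g(z)\chi^+_f=z\chi^-_g(z)\chi^+_f+g(z)\,\e^{-1}Hf$. There are similar
formulas for $t_-$, with $Q\bar\chi_f^+=-\Xi^{++}_f$. Extend them linearly, and define $\nabla t,\nabla't$ by
\[
\bar Qt_+=\sum_i\bar a^*(e_i)(\nabla_it)_+,\qquad Qt_-=\sum_ia^*(e_i)(\nabla'_it)_- .
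\]

\begin{lemma}\label{L:conn}
We have $\nabla=\nabla'=\nabla^0+C$, where $C$ is a real, totally symmetric, locally bounded $3$-tensor.
\end{lemma}
\begin{proof}
On the range of $\Pi$ we have $[Q,Q^*]=[\bar Q,\bar Q^*]$ and $[Q^*,\bar Q]=0$. Moreover
$\bar Q^*t_+=Q^*t_-=0$ by \eqref{E:level}. Hence, for finite sums $s,t$ of forms $g\,df$,
\begin{gather}
\|\nabla t\|^2=\|dt\|^2+\|\delta t\|^2=\|\nabla't\|^2,\label{E:id1}\\
\int\sum_{i,j}\overline{(\nabla'_is)_j}\,(\nabla_jt)_i\,dm=\int\overline{\delta s}\,\delta t\,dm .\label{E:id2}
\end{gather}
By \eqref{E:id1}, $\nabla t$ and $\nabla't$ depend only on the form $t$. They satisfy the Leibniz rule, so they are
connections. Their coefficients are locally bounded by Lemma \ref{L:wedge}$(a)$. Approximating the coefficients
$g$, we extend both identities to all compactly supported smooth forms.

Write $(\nabla_it)_j=(\nabla^0_it)_j+\sum_kA_{ijk}t_k$. The relation $Q\bar Qf=-\bar QQf$ says that
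$(\nabla'_idf)_j=(\nabla_jdf)_i$. So the coefficients of $\nabla'$ are $A_{jik}$.

By Bochner's formula, \eqref{E:id1} and \eqref{E:id2} hold for $\nabla^0$ up to terms without derivatives. Replace
$s,t$ by $e^{i\tau\phi}s,e^{i\tau\phi}t$, with $\phi$ real and smooth, and compare the terms linear in $\tau$. The
two equalities in \eqref{E:id1} give
\[
A_{ijk}=\overline{A_{ikj}},\qquad A_{ijk}=\overline{A_{kji}} .
\]
In particular $A$ is invariant under cyclic permutations. Equation \eqref{E:id2} gives
$A_{jik}=\overline{A_{ikj}}$, so by cyclicity $A$ is real. Then it is totally symmetric.
\end{proof}

\begin{theorem}\label{T:MA}
Let a sequence of theories of central charge $3d$ collapse to a target $X$ of dimension $d$, and suppose that the
collapse is isotropic and tight. Then $m$ is the normalised Riemannian measure, and $\nabla$ is a smooth, flat,
torsion-free connection. In its affine coordinates the metric is locally
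\[
\sum_{i,j}\frac{\partial^2\Phi}{\partial x_i\partial x_j}\,dx_i\,dx_j,\qquad\text{with}\qquad
\det\Big(\frac{\partial^2\Phi}{\partial x_i\partial x_j}\Big)={\rm const}.
\]
The mirror theories collapse to the same Riemannian manifold, with the Legendre dual affine structure, whose
coordinates are $\partial\Phi/\partial x_i$.
\end{theorem}
\begin{proof}
Regard sections of $W$ as differential forms, in the factor $\Lambda E_-$, with values in $\Lambda E_+$. The
operator $\bar Q$ acts on product vectors as an odd derivation, with
\[
g\mapsto\bar\chi_g^+,\qquad \bar\chi_k^+\mapsto0,\qquad \chi^+_f\mapsto\Xi_f^{++}=\nabla df,\qquad
\Xi^{++}_f\mapsto0 .
\]
On monomials this is the covariant exterior derivative $d^\nabla$. Since $\bar Q^*\Theta=0$, Lemma
\ref{L:wedge}$(b)$ gives
\begin{equation}\label{E:stokes}
\int_X\la\Theta,d^\nabla u\ra\,dm=0,\qquad \int_X\la\Theta,\nabla df\wedge d^\nabla v\ra\,dm=0
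\end{equation}
for $f\in\cS$ and monomials $u,v$ of degrees $(d,d-1)$ and $(d-1,d-2)$. By bounded approximation of the
coefficients in $H^1$, this holds for all compactly supported smooth sections $u,v$.

Recall that $\Theta$ is a constant multiple of $\vol\otimes\vol$. Taking $u=\vol\otimes\beta$, the first equation
says that $\nabla\vol=0$, that is $C$ is trace-free. Then $\Lambda^{d-1}E_+$ carries the connection dual to $\nabla$,
and the second equation says that $d^\nabla\nabla df=0$ as a distribution. (For $d=1$ flatness is automatic.) Thus
the curvature of $\nabla$ vanishes:
\[
R^0+d^{\nabla^0}C+C\wedge C=0,
\]
where $C$ is viewed as a $1$-form with values in symmetric endomorphisms. The symmetric and skew parts of this
equation are
\[
d^{\nabla^0}C=0,\qquad R^0+C\wedge C=0 .
\]
As $C$ is totally symmetric and trace-free, the first of these implies that $C$ is divergence-free. So $C$ is closed
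and coclosed, and it is smooth by elliptic regularity. Both $\nabla^0+C$ and $\nabla^0-C$ are flat and torsion-free.

The $\nabla$-derivative of the metric is $2C$, which is totally symmetric. In affine coordinates the metric is
therefore the Hessian of a function $\Phi$. Its determinant is constant because $\nabla\vol=0$. The connection
$\nabla^0-C$ is dual to $\nabla$ with respect to the metric, so its affine coordinates are $\partial\Phi/\partial x_i$.

The mirror theories satisfy the same hypotheses, with $\Xi^{+-}$ in place of $\Xi^{++}$. Let $\nabla^0+C'$ be their
connection. By \eqref{E:pointwise},
\[
|\Hess f+C\,df|^2+|\Hess f+C'df|^2=2|\Hess f|^2+2\Ric(\nabla f,\nabla f)
\]
for all real $f\in\cS$. At a given point, $df$ and $\Hess f$ can be prescribed independently. The terms linear in
$\Hess f$ give $C'=-C$.
\end{proof}

\section{Spectral triples from the Ramond supercharge}
\label{S:index}

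Spectral flow by half a unit turns the two Neveu--Schwarz representations into Ramond representations on the same
Hilbert space \cite{LVW}. The Ramond supercharge of \cite{CHKL} is then
\[
G_0=(G^+_{-1/2}+G^-_{1/2})/\sqrt2,\qquad G_0^2=K/2 .
\]
On the subspace $K=\bar K$, $\bar J_0=q$, graded by $(-1)^{J_0}$, its Fredholm index in the $n$-th theory is
\[
{\rm ind}_n(q)=\sum_p(-1)^p\dim\{\Psi:\ K\Psi=\bar K\Psi=0,\ J_0\Psi=p\Psi,\ \bar J_0\Psi=q\Psi\}.
\]
The \emph{Witten index} is ${\rm ind}_n=\sum_q(-1)^q{\rm ind}_n(q)$.

Let $\sR_R\subset\sU$ be the ultraproduct of the spectral subspaces $K+\bar K\le R\e_n$, and let $\sR$ be the
closure of $\bigcup_R\sR_R$. The operators $Q,\bar Q$ and their adjoints are bounded on each $\sR_R$. We use the same
symbols for their closures on $\sR$. The closure $D$ of $Q+Q^*$ is selfadjoint, and it is the limit of the rescaled
supercharges $(2/\e_n)^{1/2}G_0$.

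\begin{proposition}\label{P:R}
If the collapse is uniform and $h_\pm$ have rank $d$ almost everywhere, then $\sR=L^2(W)$. In particular
$\Xi^{++}_f\in\sF$ for all $f\in\cS$.
\end{proposition}
\begin{proof}
Let $\Psi\in\sR_R$, and let $\Psi'$ be one of $f\Psi$, $a^*(df)\Psi$, $a(df)\Psi$, with $f\in\cS$. Represent $\Psi'$ by
a contour integral $\Psi'_n$ of product vectors. As in Lemma \ref{L:slow}, $\la\Psi'_n,\bar K\Psi'_n\ra=O(\e_n)$, because
$\bar Q\Psi$ and $\bar Q^*\Psi$ are again members of $\gA$. The three operators commute with $K+\bar K$, so $\Pi\Psi'_n$
also represents $\Psi'$. By \eqref{E:level}, the expectation of $K+\bar K$ in $\Pi\Psi_n'$ is $O(\e_n)$. Hence
$\Psi'\in\sR$. For $\bar a^*(df)$ and $\bar a(df)$ we argue with $K$ in place of $\bar K$.

Thus $\sR$ is a module over $L^\infty(X)$ and over the creation and annihilation operators of $E_+\oplus E_-$. Such a
module is generated by the vectors killed by all annihilation operators. Let $v\ne0$ be such a vector, of charges
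$(p,q)$. Suitable $d$ left creation operators map it to a non-zero vector of $\sR$ of left charge $p+d$. So $p=0$ by
\eqref{E:level}, and likewise $q=0$. By (C1), the part of $\sR$ of charges $(0,0)$ is $L^2(X)$. This proves
$\sR=L^2(W)$. Finally $\Xi_f^{++}=\bar QQf$ belongs to $\sR$.
\end{proof}

\begin{theorem}\label{T:index}
Let a sequence of theories of central charge $3d$ collapse uniformly to a closed manifold $X$ of dimension $2d$. Then
$\sR$ is the space of $L^2$ sections of $\Lambda^{0,\bullet}(X,I_+)\otimes\Lambda^{0,\bullet}(X,I_-)$, and $D$ is a Dirac
type operator with compact resolvent. On the sector $\bar J_0=0$, the triple formed by $C^\infty(X)$, this sector and $D$
is the canonical spectral triple of the Calabi--Yau manifold $X$. For $n$ in a set of the ultrafilter,
\[
{\rm ind}_n(q)=\int_X{\rm Td}(X,I_+)\,{\rm ch}\big(\Lambda^{0,q}(X,I_-)\big).
\]
For all sufficiently large $n$, the Witten index is ${\rm ind}_n=\pm\chi(X)$.
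\end{theorem}
\begin{proof}
By Theorem \ref{T:CY}, the map $\pi_\pm df\mapsto\sqrt2\,\bar\partial_\pm f$ identifies $E_\pm$ isometrically with
$\Lambda^{0,1}(X,I_\pm)$. So the first claim is Proposition \ref{P:R}. By Lemma \ref{L:wedge}$(a)$ the sections
$\Xi_k^{++}$ are bounded.

Define $\gq$ on monomials as the odd derivation with
\[
\gq g=\pi_+dg,\qquad \gq\,\pi_+df=0,\qquad \gq\,\pi_-dk=-\Xi^{++}_k .
\]
The Ward identity and Lemma \ref{L:wedge}$(b)$ give $\la Q^*v,s\ra=\la v,\gq s\ra$ for every $v\in\sR_R$ and every monomial
$s$. So $\gq$ is well defined, and $Q$ extends it. It differs from $\sqrt2\,\bar\partial_+$, twisted by a smooth connection
on $\Lambda E_-$, by a bounded bundle endomorphism. Monomials span a dense subspace of the Sobolev space $H^1(W)$, so
$Q=\gq$ on $H^1(W)$.

Next, $Q^*\Theta=0$ and Lemma \ref{L:wedge}$(b)$ give
\[
\int_X\la\Theta,\,Qv\wedge s+(-1)^{\deg v}v\wedge\gq s\ra\,dm=0
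\]
for every monomial $s$, both when $v$ is a monomial and when $v\in\sR_R$ is homogeneous. The pairing
$\la\Theta,v\wedge s\ra$ of $W$ with itself is smooth and non-degenerate. The first case thus identifies the formal transpose
of $\gq$. The second then says that $Qv=\gq v$ as distributions for all $v\in\sR_R$. Hence $Q^*$ agrees on $H^1(W)$ with the
formal adjoint $\gq^\dagger$.

It follows that $D$ extends $\gq+\gq^\dagger$. The latter is a bounded symmetric perturbation of a twisted Dolbeault--Dirac
operator on a closed manifold. It is selfadjoint on $H^1(W)$ and has compact resolvent. Therefore $D=\gq+\gq^\dagger$. For
$q=0$ we have exactly $D=\sqrt2(\bar\partial_++\bar\partial_+^*)$. This is the spin Dirac operator, since $X$ is K\"ahler with
a parallel holomorphic volume form.

Choose $R>0$ outside the spectrum of $2D^2$. Then $\sR_R$ is the spectral subspace $2D^2\le R$, which is finite dimensional.
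So for $n$ in a set of the ultrafilter, the subspace $K+\bar K\le R\e_n$ has the same dimension as $\sR_R$ in each bidegree.
In both spaces the non-zero eigenvalues cancel in the alternating sum over $p$. Hence ${\rm ind}_n(q)$ is the index of $D$ on
the sector $\bar J_0=q$, and the stated formula is the Atiyah--Singer theorem \cite{AS}.

Finally, $\sum_q(-1)^q{\rm ch}(\Lambda^qE_-)=(-1)^dc_d(E_-)$, and $c_d(E_-)$ is the Euler class of $X$ for the orientation of
$I_-$. So ${\rm ind}_n=\pm\chi(X)$ on a set of the ultrafilter. As the ultrafilter was arbitrary, this holds for all but finitely
many $n$.
\end{proof}

\section{Outlook}

The main problem left open is to derive the conditions of Definition \ref{D:collapse} from the vanishing of the spectral gap
alone. In the setting of Theorem \ref{T:MA} one would also like to know whether tightness is automatic, and whether the affine
structures are integral. Integrality should come from fields of finite scaling dimension, which we have not used. For singular
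targets, the index should receive contributions from Ramond states concentrated on the singular set, as it does for orbifolds.

\end{document}
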